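\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\End}{\operatorname{End}}
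\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\fib}{\operatorname{fib}}

\title{Cohomology rings and $A_\infty$-types of gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P15; Secondary 55P48, 55Q51, 55R35}
\keywords{gauge group, $A_\infty$-type, mapping space, Bousfield--Kuhn functor}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected simple Lie group and let $K$ be a simply connected finite complex. We ask what is recorded by the $A_\infty$-types of the gauge groups over $K$. We prove that at every prime $p$, the gauge group of the trivial bundle determines the $p$-adic K-theory ring of $K$ modulo torsion, and hence the ring $H^*(K;\Q_p)$. For $G=\SU(2)$ and torsion-free homology we prove a converse for all bundles: the cohomology ring and the second Chern class determine the $A_\infty$-type exactly at each prime $p\ge\max(5,\frac32\dim K)$, and integrally up to finite ambiguity. We also show, for every $G$, that the rigidity found by Kono and Tsukuda over $4$-manifolds fails over general complexes.
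\end{abstract}

\maketitle

\baselineskip 16pt

%%%%%%%%%%%%%%%%%%
%  Section 1
%%%%%%%%%%%%%%%%%%

\section{Introduction}

Throughout, $G$ is a compact connected simple Lie group, and $K,L$ are simply connected finite complexes. We write $\G(P)$ for the \textit{gauge group} of a principal $G$-bundle $P$ over $K$. By \cite{G,AB}, the space $B\G(P)$ is the component of $\map(K,BG)$ which classifies $P$. So the \textit{$A_\infty$-type} of $\G(P)$ is the homotopy type of this component. In the same way, the $A_\infty$-type of the $p$-completion $\G(P)^\wedge_p$ means the homotopy type of the corresponding component of $\map(K,BG^\wedge_p)$.

Over a fixed base, gauge groups fall into finitely many homotopy types \cite{CS}, and into finitely many $A_n$-types for each $n<\infty$ \cite{T1}. Their homotopy types also lose much of the base: over a spin $4$-manifold they see only the rank of the intersection form when $G$ is simply connected \cite{Th}. The $A_\infty$-type is far finer. Masbaum \cite{Ma} found infinitely many $A_\infty$-types for $\SU(2)$ over $S^4$, and Kishimoto and Tsutaya \cite{KT} did so for every $G$ over every sphere carrying infinitely many $G$-bundles. The sharpest result is that of Kono and Tsukuda \cite{KTk} and Tsukuda \cite{Tk} (see also \cite{T2} and \cite[Theorem 9.1]{T1}). It says that two $\SU(2)$-bundles over a simply connected closed $4$-manifold have $A_\infty$-equivalent gauge groups exactly when they differ by a self-equivalence of the manifold.

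This leaves the question of what the $A_\infty$-type is an invariant \emph{of}. A simply connected $4$-manifold is determined up to homotopy by its cohomology ring, so that case does not distinguish the ring from the homotopy type. Rationalization is no guide either, since it turns $B\G(P)$ into a product of Eilenberg--MacLane spaces which depends only on a few Betti numbers of $K$. Our first theorem shows that the ring can be recovered in all degrees, for any $G$ and from any single prime.

\begin{theorem}
\label{ring}
Let $p$ be a prime. Suppose that $\G(K\times G)^\wedge_p$ is $A_\infty$-equivalent to $\G(Q)^\wedge_p$ for some principal $G$-bundle $Q$ over $L$. Then the $p$-adic complex K-theories of $K$ and $L$, modulo torsion, are isomorphic as rings with Adams operations. Hence $H^*(K;\Q_p)\cong H^*(L;\Q_p)$ as graded rings, and $H^*(K;\Z_p)\cong H^*(L;\Z_p)$ if both are torsion-free.
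\end{theorem}

For $\SU(2)$, nothing else can be recovered at large primes. In particular, Massey products are invisible.

\begin{theorem}
\label{classification}
Let $G=\SU(2)$ and $\dim K,\dim L\le d$. Let $p\ge5$ be a prime such that $3d\le 2p+5$ and the homology of $K$ and $L$ has no $p$-torsion. The following are equivalent.
\begin{enumerate}
\item $H^*(K;\Z_p)\cong H^*(L;\Z_p)$ as graded rings.
\item $\map(K,BG^\wedge_p)\simeq\map(L,BG^\wedge_p)$.
\item $\G(K\times G)^\wedge_p$ and $\G(L\times G)^\wedge_p$ are $A_\infty$-equivalent.
\end{enumerate}
Moreover, for any bundles $P$ over $K$ and $Q$ over $L$, if an isomorphism in \textup{(1)} takes $c_2(P)$ to $c_2(Q)$, then $\G(P)^\wedge_p$ and $\G(Q)^\wedge_p$ are $A_\infty$-equivalent.
\end{theorem}

Integrally, the same classification holds up to finite ambiguity.

\begin{theorem}
\label{finite}
Let $K$ range over the simply connected finite complexes with torsion-free homology.
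\begin{enumerate}
\item Those $K$ for which $\G(K\times G)$ has a given $A_\infty$-type have only finitely many integral cohomology rings.
\item For $G=\SU(2)$, the pairs $(K,P)$ for which $(H^*(K;\Z),c_2(P))$ has a given isomorphism class yield only finitely many $A_\infty$-types of $\G(P)$.
\end{enumerate}
\end{theorem}

Note that one ring may belong to infinitely many homotopy types, as the complexes $(S^2\vee S^2)\cup_{k[\iota_1,[\iota_1,\iota_2]]}e^5$ show. Our last theorem says that for no $G$ do gauge groups determine the rational homotopy type of the base, or determine the bundle up to finite ambiguity.

\begin{theorem}
\label{nonrigid}
For every $G$ there is a complex $K=(S^4\vee S^4)\cup e^m$, with attaching map of infinite order, such that
$$\map(K,BG)\simeq\map(S^4\vee S^4\vee S^m,BG).$$
It carries infinitely many principal $G$-bundles whose gauge groups are all $A_\infty$-equivalent, although no two of the bundles differ by a self-equivalence of $K$ and an automorphism of $G$.
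\end{theorem}

We do not identify the exact invariant when $G$ has rank at least two. Also, Theorem \ref{ring} is false if both bundles are allowed to be non-trivial; see Remark \ref{instanton}.

The proof of Theorem \ref{ring} imitates the recovery of a commutative algebra $A$ from the Lie algebra $\mathfrak g\otimes A$, a kind of argument which goes back to Shanks and Pursell \cite{SP}. Its first step is a $p$-complete form of an argument in \cite{KT}, and its main input is Bousfield's computation \cite{B1,B2} of the $v_1$-periodic homotopy of Lie groups. The bracket we use is suggested by the Lie structure of Heuts \cite{H}, though we construct it directly. The other proofs model $\map_*(K,BG)$ by spaces of homomorphisms from free groups, as in representation homology \cite{BRY}. They rest on a computation of the conjugation-equivariant maps $G^n\to G$.

%%%%%%%%%%%%%%%%%%
%  Section 2
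%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

We need two tools, the Bousfield--Kuhn functor and algebraic theories. We work with $\infty$-categories \cite{L}, so limits and colimits are homotopical, and a local system on a space $Z$ is a functor defined on $Z$.

\subsection{The Bousfield--Kuhn functor}

Fix a prime $p$. Spectra and their smash products $\otimes$ are taken $K(1)$-locally. Let $E$ be $p$-complete complex K-theory, with $E_*=\Z_p[v^{\pm1}]$ and Adams operations $\psi^k$ for $k\in\Z_p^\times$. Let $\theta$ be the operation on $E^0$ of spaces such that $\psi^pu=u^p+p\theta u$.

\begin{theorem}
[Bousfield, Kuhn; see \cite{Ku}]
There is a functor $\Phi$ from pointed spaces to $K(1)$-local spectra which preserves finite limits and admits a natural equivalence $\Phi\Omega^\infty M\simeq M$ for $K(1)$-local $M$. It inverts the $p$-completion maps of simply connected spaces.
\end{theorem}

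Since $\Phi$ commutes with looping, it depends only on highly connected covers, and it kills every map which becomes null after looping. For any space $Z$ we define a local system of $E$-modules by
$$\cL^Z_z=E\otimes\Phi(Z,z).$$
Translation identifies $\Phi(\Omega^\infty M,x)$ with $M$, naturally in the point $x$. So a class $u\in E^0(Z)$ induces a map $du\colon\cL^Z\to E$ to the constant local system.

\begin{lemma}
\label{derivation}
If $g$ is an integral polynomial, then $d(g(u_1,\ldots,u_r))=\sum_j\partial_jg(u)\,du_j$. Also $d(\theta u)=-u^{p-1}du$.
\end{lemma}

\begin{proof}
Regard $g$ and $\theta$ as maps between products of copies of $\Omega^\infty E$. We must apply $\Phi$ to the pointed maps $\epsilon\mapsto g(x+\epsilon)-g(x)$ and
$$\epsilon\mapsto\theta(x+\epsilon)-\theta x=\theta\epsilon-\sum_{i=1}^{p-1}\frac1p\binom pi x^{p-i}\epsilon^i,$$
with $x$ as a parameter. Multiplication by a function of $x$ is an infinite loop map. A monomial of degree at least two in $\epsilon$ factors through a reduced diagonal, so it is null after looping. It remains to see that $\Phi\theta=0$. Under Bott periodicity $\Omega^{2n}\theta=p^{n-1}\psi^p$ for $n\ge1$. So $\Phi\theta$ is infinitely divisible by $p$ in $[E,E]=\Z_p[[\Z_p^\times]]$, and is therefore zero.
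\end{proof}

Suppose $G$ is simply connected of rank $\ell$. Then $R(G)=\Z[y_1,\ldots,y_\ell]$, where the $y_i$ are the fundamental representations minus their dimensions. Write
\begin{equation}
\label{jacobian}
\psi^py_i=F_i(y_1,\ldots,y_\ell),\qquad J=\Bigl(\frac1p\,\partial_jF_i\Bigr)_{i,j}.
\end{equation}
The matrix $J$ has entries in $R(G)$, and $J(0)$ describes the action of $\theta$ on indecomposables. Its eigenvalues are powers of $p$. Since $\Phi(BG)=\Sigma\Phi(G)$, Bousfield's computation of $E^*(\Phi G)$ takes the following form.

\begin{theorem}
[Bousfield {\cite[Theorem 8.1]{B1}, \cite[Sections 7 and 9]{B2}}]
\label{Bousfield}
For $G$ simply connected, $E^1(\Phi BG)=0$, and $E^0(\Phi BG)$ is the $\Z_p$-module with generators $dy_1,\ldots,dy_\ell$ and relations $\sum_jJ_{ij}(0)\,dy_j=0$.
\end{theorem}

\subsection{Algebraic theories}

Our references here are \cite{Ba} and \cite[Sections 5.5.8 and 5.5.9]{L}. Let $\cF$ be the category of finitely generated free groups. By a \textit{theory} we mean an $\infty$-category $\cT$ with an essentially surjective functor $j\colon\cF\to\cT$ which preserves finite coproducts. We put $\cT(F)=\Map_\cT(j\Z,jF)$, which is a grouplike $A_\infty$-space. Let $\Alg(\cT)$ be the $\infty$-category of finite product preserving functors from $\cT^{\rm op}$ to spaces. It is obtained from $\cT$ by freely adjoining sifted colimits.

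Since $\Alg(\cF)$ is the $\infty$-category of pointed connected spaces, $j$ extends to a colimit preserving functor $L\mapsto\cT L$ from such spaces to $\Alg(\cT)$. Let $\cT[L]$ be the value of $\cT L$ at $j\Z$. Then $L\mapsto\cT[L]$ preserves sifted colimits, and by adjunction
\begin{equation}
\label{adjunction}
\Map(\cT K,\cT L)\simeq\map_*(K,B\cT[L]).
\end{equation}
A finite complex $L$ has a Kan loop group $F_\bullet$ which lies in $\cF$ in each degree, and then $\cT[L]=|\cT(F_\bullet)|$. A map of theories $\cT\to\cT'$ induces a functor which takes $\cT L$ to $\cT'L$.

We use three kinds of theories. First, let $\bG$ be a group object of a complete $\infty$-category $\cE$. The powers $\bG^n$ span a theory $\cT\subset\cE^{\rm op}$, and the inclusion extends to a colimit preserving functor
\begin{equation}
\label{realization}
\Alg(\cT)\to\cE^{\rm op}.
\end{equation}
Second, the finitely generated free modules over a ring $R$ form a theory $\cA_R$, and $C_L=\cA_R[L]$ satisfies $\pi_qC_L=\widetilde H_{q+1}(L;R)$.

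Third, let $R=\Q$, or $R=\Z_p$ with $p$ odd. The free two-step nilpotent Lie algebras $R^n\oplus\Lambda^2R^n$ form a theory $\cN_R$. They are groups under $x+y+\frac12[x,y]$, and group homomorphisms between them are the same as Lie algebra maps. There is a central extension
\begin{equation}
\label{central}
0\to\Lambda^2C_L\to\cN_R[L]\to C_L\to0
\end{equation}
which is natural for all maps in $\Alg(\cN_R)$. If $H_*(L;R)$ is free, then $\pi_*\Lambda^2C_L$ is a summand of $\pi_*C_L\otimes\pi_*C_L$, and the connecting map $\partial$ of \eqref{central} is the reduced coproduct of $H_*(L;R)$ up to universal signs and units. Indeed, it suffices to check this rationally, where it is the description of the quadratic part of Quillen's Lie model \cite{Q}.

\begin{lemma}
\label{nil2}
If $H_*(K;R)$ and $H_*(L;R)$ are free, every isomorphism of coalgebras between them is induced by an equivalence $\cN_RK\to\cN_RL$.
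\end{lemma}

\begin{proof}
Realize the isomorphism by a weak equivalence $g\colon C_K\to C_L$ of simplicial modules. The obstruction to completing $g$ and $\Lambda^2g$ to a map between the module extensions \eqref{central} is the class
$$\partial g-(\Lambda^2g)\partial\in[C_K,\Sigma\Lambda^2C_L]=\operatorname{Hom}(\pi_*C_K,\pi_{*-1}\Lambda^2C_L).$$
This vanishes by assumption. The resulting map is a weak equivalence. It preserves brackets, since the bracket is the canonical map $C\times C\to\Lambda^2C$.
\end{proof}

%%%%%%%%%%%%%%%%%%
%  Section 3
%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{ring}}

The proof has three steps. We first arrange that an equivalence of mapping spaces respects the constant maps. We then put a bracket on $\cL^Z$, and show that along the constant maps it is the product of the multiplication of $E^*(K)$ with the bracket of $BG$. Finally, we identify the bracket of $BG$ with the second derivative of $\psi^p$. At a suitable element of finite order in $G$, this derivative is a non-zero form on a line, so only the multiplication of $E^*(K)$ is left.

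Put $Y=BG^\wedge_p$. Let $X_K$ be the null component of $\map(K,Y)$, let $\sigma\colon Y\to X_K$ be the inclusion of the constant maps, and let $\omega$ denote evaluation at the basepoint.

\begin{lemma}
\label{constants}
If a component $X$ of $\map(L,Y)$ is homotopy equivalent to $X_K$, then $X=X_L$, and there is an equivalence $h\colon X_K\to X_L$ with $h\sigma\simeq\sigma$.
\end{lemma}

\begin{proof}
Let $h\colon X_K\to X$ be an equivalence and put $f=\omega h\sigma\colon Y\to Y$. Suppose that $f\lambda$ is null for a map $\lambda\colon B\Z/p\to Y$. Then the adjoint of $h\sigma\lambda$ sends $L$ into the null component of $\map(B\Z/p,Y)$. By Miller's theorem \cite{Mi}, this component is equivalent to the space of constant maps. So $h\sigma\lambda$ is null, and hence so is $\lambda=\omega\sigma\lambda$.

Thus $f$ is a monomorphism from a connected $p$-compact group to itself, so it is an equivalence, and its component in $\map(Y,Y)$ is $BZ(G)^\wedge_p$ \cite{DW1,DW2}. The center $Z(G)$ is finite and $L$ is simply connected, so the adjoint $L\to\map(Y,Y)$ of $h\sigma$ is homotopic to a constant map. That is, $h\sigma\simeq\sigma f$. Therefore $X=X_L$, and we replace $h$ by $f_*^{-1}h$.
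\end{proof}

For a space $Z$, the monodromy of the local system $z\mapsto\Phi(Z,z)$ is a map
$$\Omega_zZ\to\Omega^\infty\End\Phi(Z,z)$$
which takes the constant loop to the identity. Applying $\Phi$ gives a map $\Sigma^{-1}\Phi(Z,z)\to\End\Phi(Z,z)$, natural in $z$. We take its adjoint and smash with $E$ to obtain the \textit{bracket}
$$\beta\colon\Sigma^{-1}\cL^Z\otimes_E\cL^Z\to\cL^Z.$$
A homotopy equivalence of spaces preserves $\cL^Z$, its bracket, and the Adams operations on the factor $E$. We write $\cL$ for $\cL^Y$, and $M^K$ for the spectrum of maps from $K_+$ to $M$.

\begin{lemma}
\label{current}
We have $\sigma^*\cL^{X_K}\simeq\cL^K\simeq\cL\otimes_EE^K$. The bracket is the tensor product of the bracket of $\cL$ and the multiplication of $E^K$.
\end{lemma}

\begin{proof}
Put $M=\Phi(Y,x)$. Since $\Phi$ preserves finite limits, $\Phi(X_K,\sigma x)=M^K$. A loop at $\sigma x$ is a map $K\to\Omega_xY$, and it acts on $M^K$ pointwise. So the monodromy is the composite
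$$\map(K,\Omega_xY)\to\Omega^\infty(\End M)^K\to\Omega^\infty\End(M^K).$$
The first map is induced by the monodromy for $Y$, and the second is the infinite loop map defined by the diagonal of $K$. Applying $\Phi$ gives the claim.
\end{proof}

Let $\widetilde G$ be the universal cover of $G$. The pullback of $\cL$ to $B\widetilde G^\wedge_p$ is the corresponding local system for $\widetilde G$, with its bracket. So we assume that $G$ is simply connected in the rest of the proof.

\begin{proposition}
\label{hessian}
There is a fiber sequence of local systems on $Y$
$$\Sigma^{-1}E^\ell\xrightarrow{i}\cL\xrightarrow{q}E^\ell\xrightarrow{J}E^\ell,$$
where $q=(dy_1,\ldots,dy_\ell)$. The bracket of $\cL$ is $\pm i\circ H\circ(q\otimes q)$, where $H\colon E^\ell\otimes_EE^\ell\to E^\ell$ has coefficients $\frac1p\partial_j\partial_kF_i$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{derivation} to both sides of $\theta y_i=(F_i-y_i^p)/p$. The terms $-y_i^{p-1}dy_i$ cancel, and we get $Jq\simeq0$. So $q$ lifts to a map $\cL\to\fib J$. By Theorem \ref{Bousfield}, at the basepoint this map induces an isomorphism on the homotopy of $E$-linear duals. Hence it is an equivalence.

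Now $\fib J$ is pulled back from the universal fiber over the space of matrices $\Omega^\infty\End_E(E^\ell)$. A point of $\fib J$ is a vector $a$ with a path $\gamma$ from $0$ to $Ja$. Transport along a loop of matrices $J+\lambda$ takes $(a,\gamma)$ to $(a,\gamma+\lambda a)$. Thus the universal monodromy is $\lambda\mapsto1\pm i\lambda q$, naturally in $J$. After subtracting the identity, the monodromy of $\cL$ is therefore
$$\Omega_xY\xrightarrow{\Omega J}\Omega^\infty\Sigma^{-1}\End_E(E^\ell)\xrightarrow{\lambda\mapsto\pm i\lambda q}\Omega^\infty\End_E(\cL_x).$$
The second map is an infinite loop map. By Lemma \ref{derivation}, $\Phi$ takes the first to $\sum_k\partial_kJ\,dy_k$. This gives the formula for the bracket.
\end{proof}

Let $T$ be a maximal torus of $G$, with Weyl group $W$. The entries of $J$ and $H$ are virtual characters, so they can be evaluated on $T$.

\begin{lemma}
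\label{fold}
There is $t\in T$ of $p$-power order such that $J(t)$ has corank one and $H(t)$ induces a non-zero map $\ker J(t)\otimes\ker J(t)\to\operatorname{coker}J(t)$.
\end{lemma}

\begin{proof}
Fix a root $\alpha$, and an element of $p$-power order on which $\alpha$ takes the value $e^{2\pi i/p}$. The roots other than $\pm\alpha$ are non-constant on the identity component of $\ker\alpha$, in which the elements of $p$-power order are dense. Multiplying by a suitable such element, we get $t$ such that no root is trivial on $t$, and exactly $\pm\alpha$ are trivial on $t^p$. Since $G$ is simply connected, the stabilizer of $t$ in $W$ is trivial, and that of $t^p$ is generated by one reflection.

The map $y\colon T_\C\to\C^\ell$ is the quotient by $W$, and $F(y(s))=y(s^p)$. So in suitable local analytic coordinates at $y(t)$ and $y(t^p)$, the map $F$ is $(x_1,\ldots,x_\ell)\mapsto(x_1^2,x_2,\ldots,x_\ell)$. The second derivative, as a form on the kernel of the first derivative with values in its cokernel, does not depend on coordinates. The lemma follows.
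\end{proof}

\begin{proof}
[Proof of Theorem \ref{ring}]
Let $C$ be the cyclic group generated by the element $t$ of Lemma \ref{fold}. Let $\zeta$ be a root of unity of order $|C|$, and put $\cO=\Z_p[\zeta]$ and $\kappa=\Q_p(\zeta)$. Evaluation at $t$ maps $E^0(BC)=\Z_p\otimes R(C)$ onto $\cO$, and $\kappa$ is flat over $E^0(BC)$. So
$$\Psi(\mathcal M)=\kappa\otimes_{E^0(BC)}\pi_*(\mathcal M^{hC})$$
takes fiber sequences of local systems of $E$-modules on $Y$ to long exact sequences, and takes pairings to pairings.

By Proposition \ref{hessian} and Lemma \ref{fold}, $\Psi(\cL)$ is free over $\kappa[v^{\pm1}]$ on a class $e$ of degree $0$ and the class $z=\beta(e,e)$ of degree $-1$. Since $q(z)=0$, all brackets with $z$ vanish. The image of $\pi_0(\cL^{hC})$ is a lattice in $\kappa e$, and we choose $e$ so that this lattice is $\cO e$.

Put $A_K=\pi_*(E^K)/\text{torsion}$. As $E_*$ is a graded principal ideal domain, the $E$-module $E^K$ is the sum of a free module and a module killed by a power of $p$. So Lemma \ref{current} gives
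$$\Psi(\cL^K)=(\kappa e\oplus\kappa z)\otimes_{\Z_p}A_K,\qquad\beta(ea,eb)=z\,ab.$$
The summand $\kappa z\otimes A_K$ is the image of the bracket. In the quotient by this summand, the image of $\pi_*((\cL^K)^{hC})$ is $\cO e\otimes A_K$.

By Lemma \ref{constants}, there is an equivalence $\cL^K\simeq\cL^L$ which respects brackets and Adams operations. On the quotient by the image of the bracket, and on that image, it induces $\kappa[v^{\pm1}]$-linear isomorphisms $\phi,\chi\colon\kappa\otimes A_K\to\kappa\otimes A_L$ with
\begin{equation}
\label{isotopy}
\chi(ab)=\phi(a)\phi(b),\qquad\phi(\cO\otimes A_K)=\cO\otimes A_L.
\end{equation}
Let $\psi^k$ act on $\kappa\otimes A_K$ diagonally, with $\psi^k\zeta=\zeta^k$. Since $\psi^ke$ is a non-zero multiple of $e$ which does not depend on $K$, the map $\phi$ commutes with $\psi^k$.

The Chern character identifies $\kappa\otimes A_K$ with $\kappa[v^{\pm1}]\otimes H^*(K;\Q_p)$, and the invariants of the $\psi^k$ are $H^*(K;\Q_p)$. So $\phi$ is the linear extension of a graded isomorphism $H^*(K;\Q_p)\to H^*(L;\Q_p)$. It then preserves $(\cO\otimes A)\cap(\Q\otimes A)=A$, that is, $\phi(A_K)=A_L$. In particular $u=\phi(1)$ lies in $\Z_p^\times$. By \eqref{isotopy} we have $\chi=u\phi$, and so $u^{-1}\phi\colon A_K\to A_L$ is an isomorphism of rings with Adams operations.

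Rationally it restricts to an isomorphism of cohomology rings. If $H^*(K;\Z_p)$ is torsion-free, it consists of the leading terms of the Chern characters of elements of $A_K$. This gives the last assertion.
\end{proof}

\begin{remark}
\label{instanton}
One of the bundles in Theorem \ref{ring} has to be restricted. Let $G=\SU(2)$, let $p$ be odd, and let $X_1\subset\map(S^4,Y)$ be the component of the Hopf bundle. Each $f\in X_1$ gives a $p$-completion map $S^3\to\Omega_{f(*)}Y$. So for any $M$, the component of $\map(S^4\vee\Sigma M,Y)$ pulled back from $X_1$ is the product of $X_1$ and the null component of $\map_*(M,(S^3)^\wedge_p)$. For $m\ge4$ the $p$-th power map of $\Omega^m(S^3)^\wedge_p$ is null \cite{Se}. Hence $M=S^m\cup_pe^{m+1}$ and $M=S^m\vee S^{m+1}$ give the same space.
\end{remark}

%%%%%%%%%%%%%%%%%%
%  Section 4
%%%%%%%%%%%%%%%%%%

\section{Proofs of Theorems \ref{classification} and \ref{finite}}

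Let $G=\SU(2)$, acting on itself by conjugation through $\overline G=\SO(3)$. The $G$-space $\map_*(K,BG)$ is assembled from powers of $G$ and equivariant maps between them, so it depends only on the image of $K$ among the algebras over the theory of such maps. We show that this theory is rationally that of two-step nilpotent groups, and that the same holds $p$-adically in a range. Lemma \ref{nil2} then reduces everything to cohomology rings.

Let $\cE_\Z$ be the $\infty$-category of pointed $\overline G$-spaces, with equivalences tested on all fixed point sets, and put $\bG_\Z=G$. For $R=\Q$, or $R=\Z_p$ with $p\ge5$, let $\cE_R$ be the $\infty$-category of presheaves of pointed spaces on the two orbits $\overline G$ and $G/T$. A pointed $\overline G$-space defines an object of $\cE_R$, whose values are its underlying space and its $T$-fixed set. Let $\bG_R$ be the objectwise rationalization or $p$-completion of $G$. It is a group object with values $G_R$ and $T_R$.

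In all three cases, let $\cT_R$ be the theory spanned by the powers of $\bG_R$. Taking $\pi_3$ of underlying spaces gives a map of theories $\cT_R\to\cA_R$. So a map $\cT_RK\to\cT_RL$ induces maps on homology and cohomology with coefficients in $R$.

\begin{proposition}
\label{invariance}
Let $R=\Z$ or $\Z_p$. An equivalence $f\colon\cT_RK\to\cT_RL$ induces an equivalence $\map(L,BG_R)\simeq\map(K,BG_R)$ which transforms second Chern classes by $f^*$.
\end{proposition}

\begin{proof}
Apply \eqref{realization} to $\cT_RK$ and take the underlying space with its $G$-action. As a functor of $K$, the result takes colimits to limits. On $\cF$ it agrees with $\map_*(K,BG_R)$, where $G$ acts by conjugation, so it agrees with this functor everywhere. Thus $f$ induces an equivariant equivalence of pointed mapping spaces. The Borel construction of $\map_*(K,BG_R)$ is $\map(K,BG_R)$ for $R=\Z$, and becomes so after $p$-completing each component for $R=\Z_p$.

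The Postnikov maps $G_R^n\to K(R,3)^n$ are natural for all maps in $\cT_R$, which act on their targets through $\cA_R$. So $c_2\colon\map_*(K,BG_R)\to\map_*(K,K(R,4))$ is natural for $f$.
\end{proof}

For $R=\Q$ or $\Z_p$, put $\cC_n=\Map_{\cE_R}(G^{\wedge n},\bG_R)$, where $n\ge1$.

\begin{proposition}
\label{cross}
The groups $\pi_0\cC_1$ and $\pi_0\cC_2$ are isomorphic to $R$, with bases the identity map and the commutator map. Every other group $\pi_i\cC_n$ is zero if $R=\Q$. If $R=\Z_p$, it is finite, and it is zero when $3n+i\le2p+2$.
\end{proposition}

\begin{proof}
Let $Z_n$ be the cofiber of the conjugation map
$$(G/T)_+\wedge_WT^{\wedge n}\to G^{\wedge n}.$$
The source is left Kan extended from the orbit $G/T$. So its space of maps to $\bG_R$ is $\map_*(T^{\wedge n},T_R)^{hW}$, which is $R$ for $n=1$ and is contractible for $n\ge2$. The $T$-fixed set of $Z_n$ is contractible. So its space of maps to $\bG_R$ is $\map_*(Z_n,G_R)^{h\overline G}$, and there is a spectral sequence of Borel cohomology groups
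\begin{equation}
\label{ss}
\widetilde H^s_{\overline G}(Z_n;\pi_{s+i}G_R)\Rightarrow\pi_i\Map(Z_n,\bG_R).
\end{equation}

Since $2$ is invertible in $R$, Borel cohomology for $\overline G$ is the $W$-invariant part of that for its maximal torus $\overline T$. Let $x\in H^2(B\overline T)$ be the Euler class of the root. Then $\widetilde H^*_{\overline T}(T^{\wedge n};R)=uR[x]$ with $|u|=n$, and $W$ acts on $ux^j$ by $(-1)^{n+j}$. The space $G^{\wedge n}$ is the sphere of $n$ copies of the adjoint representation, and its Thom class restricts to $ux^n$. Hence $\widetilde H^*_{\overline G}(Z_n;R)$ is free, with one generator in each degree
$$n+2j+1,\qquad0\le j\le n-2,\quad j\equiv n\bmod2.$$
There is no generator for $n=1$, and there is one, of degree $3$, for $n=2$. For $n\ge3$ the degrees lie between $5$ and $3n-3$. The groups $\pi_mS^3$ are finite for $m>3$, and have no $p$-torsion for $m<2p$. So \eqref{ss} gives all the assertions except the one on the commutator.

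The commutator is trivial on commuting pairs, so it is defined on $Z_2$. Its class lies in
$$\pi_0\cC_2=\widetilde H^3_{\overline G}(Z_2;R)=\widetilde H^3(Z_2;R)=H^3(G\wedge G,T\wedge T;R).$$
View $G$ as the unit quaternions and $T$ as the unit complex numbers. Let $D=\{a_0+a_1\mathbf i+a_2\mathbf j\in G\mid a_2\ge0\}$, a disc bounded by $T$. The class in question is the degree of the commutator map $(D\times T,T\times T)\to(G,1)$. The preimage of $-1$ consists of the two points $(\mathbf j,\pm\mathbf i)$. They are regular, because $[\mathbf j,b]=b^{-2}$ and $a\mapsto a\mathbf ia^{-1}$ is a local diffeomorphism $D\to S^2$ at $\mathbf j$. They have the same sign, because $(a,b)\mapsto(a,-b)$ preserves both the orientation and the commutator. So the degree is $\pm2$, which is a unit of $R$.
\end{proof}

\begin{proposition}
\label{approximation}
The map $\cT_R\to\cA_R$ factors through a map of theories $\cT_R\to\cN_R$, which is an equivalence for $R=\Q$. If $R=\Z_p$ and $3m\le2p+2$, the fiber of $\cT_R[L]\to\cN_R[L]$ is $m$-connected.
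\end{proposition}

\begin{proof}
Let $F$ be free on $x_1,\ldots,x_n$, so that $\cT_R(F)=\Map(G^n,\bG_R)$. Filter $G^n$ by the number of coordinates different from $1$. The quotients are wedges of smash powers $G^{\wedge S}$ for $S\subset\{1,\ldots,n\}$, and $G^n$ projects to each of them. So multiplication gives an equivalence of spaces
\begin{equation}
\label{splitting}
\prod_{S\ne\emptyset}\cC_{|S|}\simeq\cT_R(F).
\end{equation}
The factors with $|S|\ge3$ make up the kernel of restriction to the second filtration, so they form a finite normal subgroup of $\pi_0\cT_R(F)$. Since $p\ge5$, we have $\pi_0\cC_3=0$. So the triple commutator is null, and $\pi_0\cT_R(F)$ is two-step nilpotent. Modulo the finite subgroup, each element is uniquely of the form
$$\prod_ix_i^{a_i}\prod_{i<j}[x_i,x_j]^{b_{ij}},\qquad a_i,b_{ij}\in R.$$
We have $[x_i^a,x_j^b]=[x_i,x_j]^{ab}$, because a biadditive map $R\times R\to R$ is bilinear. Hence $\pi_0\cT_R(F)/\text{torsion}=\cN_R(F)$. Maps in $\cT_R$ induce homomorphisms between these groups, and this defines $\cT_R\to\cN_R$. Its composite to $\cA_R$ records the exponents $a_i$, which are the degrees on $\pi_3$.

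Let $U(F)$ be the fiber of $\cT_R(F)\to\cN_R(F)$. By \eqref{splitting} and Proposition \ref{cross}, it is contractible for $R=\Q$, and $(2p+2-3n)$-connected for $R=\Z_p$. The map is surjective on $\pi_0$ and multiplicative. So the fiber $U[L]$ of $\cT_R[L]\to\cN_R[L]$ is the extension of $U$ by sifted colimits.

Simply connected pointed spaces are generated under sifted colimits by finite wedges of $2$-spheres. So we may assume that $L$ is a wedge of $r$ such spheres. Taking the simplicial circle once for each of them, we write $U[L]$ as the realization of an $r$-fold simplicial space. Its term in a multidegree of sum $n$ is $U(F)$ with $F$ of rank $n$. This term is $(m-n)$-connected for $n\le m$, since $3m\le2p+2$. Therefore the realization is $m$-connected.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{classification}]
Lemma \ref{constants} shows that (2) implies (3), and Theorem \ref{ring} shows that (3) implies (1). Assume (1) and put $R=\Z_p$. By Lemma \ref{nil2}, the given isomorphism is induced by an equivalence $\cN_RK\to\cN_RL$. Since $3(d-1)\le2p+2$, Proposition \ref{approximation} shows that $B\cT_R[L]\to B\cN_R[L]$ has $d$-connected fiber. So by \eqref{adjunction} the map
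$$[\cT_RK,\cT_RL]\to[\cN_RK,\cN_RL]$$
is bijective. The same holds for the pairs $(L,K)$, $(K,K)$ and $(L,L)$. Thus the equivalence and its inverse lift to mutually inverse equivalences between $\cT_RK$ and $\cT_RL$. Proposition \ref{invariance} now gives (2) and the last assertion, because the components of $\map(K,BG^\wedge_p)$ are classified by $c_2$ when $d\le2p$.
\end{proof}

\begin{lemma}
\label{finite-kernel}
The map $\pi_q\cT_\Z[L]\to\pi_q\cT_\Q[L]=\pi_q\cN_\Q[L]$ has finite kernel for all $q$.
\end{lemma}

\begin{proof}
The space $G^n$ is a finite $\overline G$-complex whose orbits are $\overline G$, $G/T$ and points. On these orbits, the comparison between maps to $\bG_\Z$ and maps to $\bG_\Q$ is given by
$$G\to G_\Q,\qquad T\to T_\Q,\qquad\{\pm1\}\to*.$$
For the last target, take $n=0$ in the proof of Proposition \ref{cross}: the space $Z_0$ is rationally acyclic and $T_\Q^{hW}$ is contractible. Induction over cells shows that the homotopy groups of $\cT_\Z(F)$, including $\pi_0$, are finitely generated nilpotent groups whose rationalizations are those of $\cT_\Q(F)$. By the spectral sequence of a simplicial grouplike space, the same is true of $|\cT_\Z(F_\bullet)|$.
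\end{proof}

\begin{proof}
[Proof of Theorem \ref{finite}]
In (1), where $G$ is arbitrary, Theorem \ref{ring} determines $H^*(K;\Z)\otimes\Z_p$ for every $p$. By the finiteness theorems of Borel and Serre \cite{Bo,BS}, only finitely many graded rings, free of finite rank over $\Z$, have given completions at all primes.

For (2), fix a graded ring $A$, and call an isomorphism $H^*(K;\Z)\cong A$ a marking of $K$. Call two marked complexes equivalent if some equivalence $\cT_\Z K\to\cT_\Z L$ respects the markings. We show by induction on the top degree $d$ of $A$ that there are finitely many classes. The case $d=0$ is trivial.

Give $K$ a minimal cell structure whose $d$-cells correspond to a fixed basis of the dual $A_d$ of $A^d$. The $(d-1)$-skeleton $K'$ is marked by the truncation of $A$. By induction we may assume that $K'$ is equivalent to a fixed marked complex $L'$. The attaching maps of the $d$-cells then give a homomorphism
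$$\varphi\colon A_d\to\pi_{d-2}\cT_\Z[K']\cong\pi_{d-2}\cT_\Z[L'].$$
Since $K\mapsto\cT_\Z K$ preserves pushouts, $\varphi$ determines the class of $K$.

The attaching map of $a\in A_d$ is trivial in homology. So by the definition of the connecting map of \eqref{central}, its image in $\pi_{d-2}\cN_\Q[K']$ comes from
$$\partial a\in\pi_{d-2}\Lambda^2C_K=\pi_{d-2}\Lambda^2C_{K'}.$$
This element is prescribed by the multiplication of $A$. As \eqref{central} is natural for the equivalence between $K'$ and $L'$, the image of $\varphi(a)$ in $\pi_{d-2}\cN_\Q[L']$ does not depend on $K$. By Lemma \ref{finite-kernel} there are finitely many possibilities for $\varphi$, which completes the induction.

By Proposition \ref{invariance}, $B\G(P)$ is now equivalent to a component of $\map(L,BG)$ with a prescribed second Chern class, where $L$ belongs to a finite list. There are finitely many such components, since $\pi_iBG$ is finite for $i>4$.
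\end{proof}

%%%%%%%%%%%%%%%%%%
%  Section 5
%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{nonrigid}}

Let $G$ be arbitrary again, and put $n=\dim G+1$. We find a law which $G$ satisfies up to equivariant homotopy, and attach a cell along it.

\begin{lemma}
\label{law}
There are positive integers $e$ and $N$ such that the word
$$w=[x_1^e,[x_2^e,\ldots,[x_{n-1}^e,x_n^e]\cdots]]^N$$
defines an equivariantly null-homotopic map $G^{\wedge n}\to G$.
\end{lemma}

\begin{proof}
Embed $G$ in $\mathrm U(r)$. The centralizer $C(H)$ of a subgroup $H$ depends only on the linear span of $H$, so it is an isotropy group of the compact $G$-manifold $G^{r^2}$. Hence there are finitely many conjugacy classes of centralizers, and some $e$ annihilates every group $\pi_0C(H)$.

Regard $G$-spaces as presheaves on the orbit category \cite{El}. The identity components of the groups $C(H)=G^H$ form a subgroup object $G'$ of $G$, and the $e$-th power map of $G$ takes values in $G'$. So the iterated commutator of $e$-th powers factors as
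$$G^{\wedge n}\to(G')^{\wedge n}\to G'\to G.$$
The values of $(G')^{\wedge n}$ are $(n-1)$-connected, while those of the objectwise rationalization $G'_\Q$ have no homotopy above degree $n-1$. Thus the composite $G^{\wedge n}\to G'_\Q$ is null. Since $G^{\wedge n}$ is a finite $G$-complex, induction over its cells shows that the homomorphism $[G^{\wedge n},G']^G\to[G^{\wedge n},G'_\Q]^G$ has finite kernel. We take $N$ to be the order of this kernel.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{nonrigid}]
Put $V=S^4\vee S^4$, regard $\Omega V$ as a topological group, and let $a,b\colon S^3\to\Omega V$ be the adjoints of the two inclusions. Let
$$\varphi=w\circ(a\wedge\cdots\wedge a\wedge b)\in\pi_{3n}(\Omega V),$$
and put $m=3n+2$ and $K=V\cup_\varphi e^m$. In the free graded Lie algebra $\pi_*(\Omega V)\otimes\Q$ we have $\varphi=Ne^n\operatorname{ad}(a)^{n-1}b\ne0$.

The $G$-space $\map_*(K,BG)$ is the fiber of $\varphi^*\colon\map_*(V,BG)\to\Omega^{3n}G$. Homomorphisms commute with words, so $\varphi^*$ factors equivariantly through $\Omega^{3n}w$. By Lemma \ref{law} it is equivariantly null. Taking fibers and Borel constructions, we obtain an equivalence
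$$\map(K,BG)\simeq\map(V\vee S^m,BG)$$
over $\map(V,BG)$.

We have $[V,BG]=\Z^2$. For $k\ge1$, consider the bundle over $V\vee S^m$ which is $(k,k+1)$ on $V$ and trivial on $S^m$, and let $P_k$ be the corresponding bundle over $K$. The vectors $(k,k+1)$ are primitive, so they are related by self-equivalences of $V$. Hence all the spaces $B\G(P_k)$ are homotopy equivalent.

A self-equivalence of $K$ restricts on $V$ to a matrix $g\in\mathrm{GL}_2(\Z)$ with $g\varphi=\pm\varphi$. The stabilizer of the line $\C\varphi$ in $\mathrm{GL}_2(\C)$ contains the diagonal torus, which acts on it with weight $(n-1,1)$. This weight is not symmetric, so the stabilizer contains no antidiagonal matrix. It therefore lies in the upper or the lower triangular group. Thus one of the two coordinates of $[V,BG]$ is preserved up to sign by every self-equivalence of $K$. Automorphisms of $G$ also preserve it up to sign. Since $P_k$ restricts to $(k,k+1)$, no two of these bundles are related by such maps.
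\end{proof}

\begin{thebibliography}{DW2}

\bibitem[AB]{AB} M.F. Atiyah and R. Bott, \textit{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[Ba]{Ba} B. Badzioch, \textit{Algebraic theories in homotopy theory}, Ann. of Math. \textbf{155} (2002), 895--913.

\bibitem[BRY]{BRY} Yu. Berest, A.C. Ramadoss and W.-K. Yeung, \textit{Representation homology of topological spaces}, Int. Math. Res. Not. (2022), 4093--4180.

\bibitem[Bo]{Bo} A. Borel, \textit{Some finiteness properties of adele groups over number fields}, Publ. Math. IH\'ES \textbf{16} (1963), 5--30.

\bibitem[BS]{BS} A. Borel and J.-P. Serre, \textit{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem[B1]{B1} A.K. Bousfield, \textit{The K-theory localizations and $v_1$-periodic homotopy groups of H-spaces}, Topology \textbf{38} (1999), 1239--1264.

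\bibitem[B2]{B2} A.K. Bousfield, \textit{On the 2-primary $v_1$-periodic homotopy groups of spaces}, Topology \textbf{44} (2005), 381--413.

\bibitem[CS]{CS} M.C. Crabb and W.A. Sutherland, \textit{Counting homotopy types of gauge groups}, Proc. London Math. Soc. \textbf{81} (2000), 747--768.

\bibitem[DW1]{DW1} W.G. Dwyer and C.W. Wilkerson, \textit{Homotopy fixed-point methods for Lie groups and finite loop spaces}, Ann. of Math. \textbf{139} (1994), 395--442.

\bibitem[DW2]{DW2} W.G. Dwyer and C.W. Wilkerson, \textit{The center of a $p$-compact group}, Contemp. Math. \textbf{181} (1995), 119--157.

\bibitem[E]{El} A.D. Elmendorf, \textit{Systems of fixed point sets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 275--284.

\bibitem[G]{G} D.H. Gottlieb, \textit{Applications of bundle map theory}, Trans. Amer. Math. Soc. \textbf{171} (1972), 23--50.

\bibitem[H]{H} G. Heuts, \textit{Lie algebras and $v_n$-periodic spaces}, Ann. of Math. \textbf{193} (2021), 223--301.

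\bibitem[KT]{KT} D. Kishimoto and M. Tsutaya, \textit{Infiniteness of $A_\infty$-types of gauge groups}, J. Topol. \textbf{9} (2016), 181--191; arXiv:1502.02781.

\bibitem[KTk]{KTk} A. Kono and S. Tsukuda, \textit{4-manifolds $X$ over $B\mathrm{SU}(2)$ and the corresponding homotopy types $\mathrm{Map}(X,B\mathrm{SU}(2))$}, J. Pure Appl. Algebra \textbf{151} (2000), 227--237.

\bibitem[Ku]{Ku} N.J. Kuhn, \textit{A guide to telescopic functors}, Homology Homotopy Appl. \textbf{10} (2008), 291--319.

\bibitem[L]{L} J. Lurie, \textit{Higher Topos Theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

\bibitem[Ma]{Ma} G. Masbaum, \textit{On the cohomology of the classifying space of the gauge group over some 4-complexes}, Bull. Soc. Math. France \textbf{119} (1991), 1--31.

\bibitem[Mi]{Mi} H. Miller, \textit{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. \textbf{120} (1984), 39--87.

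\bibitem[Q]{Q} D. Quillen, \textit{Rational homotopy theory}, Ann. of Math. \textbf{90} (1969), 205--295.

\bibitem[Se]{Se} P. Selick, \textit{Odd primary torsion in $\pi_k(S^3)$}, Topology \textbf{17} (1978), 407--412.

\bibitem[SP]{SP} M.E. Shanks and L.E. Pursell, \textit{The Lie algebra of a smooth manifold}, Proc. Amer. Math. Soc. \textbf{5} (1954), 468--472.

\bibitem[Th]{Th} S.D. Theriault, \textit{Odd primary homotopy decompositions of gauge groups}, Algebr. Geom. Topol. \textbf{10} (2010), 535--564.

\bibitem[Tk]{Tk} S. Tsukuda, \textit{Comparing the homotopy types of the components of $\mathrm{Map}(S^4,B\mathrm{SU}(2))$}, J. Pure Appl. Algebra \textbf{161} (2001), 235--243.

\bibitem[T1]{T1} M. Tsutaya, \textit{Finiteness of $A_n$-equivalence types of gauge groups}, J. London Math. Soc. \textbf{85} (2012), 142--164; arXiv:1107.3908.

\bibitem[T2]{T2} M. Tsutaya, \textit{A note on homotopy types of connected components of $\mathrm{Map}(S^4,B\mathrm{SU}(2))$}, J. Pure Appl. Algebra \textbf{216} (2012), 826--832; arXiv:1101.4278.

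\end{thebibliography}

\end{document}
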